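\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\T{{ \mathrm{\scriptscriptstyle T} }}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\Mu}{\mathcal{M}_{\mathrm{u}}}
\newcommand{\Mh}{\mathcal{M}_{\mathrm{h}}}
\newcommand{\Vu}{V_{\mathrm{u}}}
\newcommand{\Vh}{V_{\mathrm{h}}}
\newcommand{\Vmp}{V_{\mathrm{mp}}}
\newcommand{\lmp}{l_{\mathrm{mp}}}
\newcommand{\Tmp}{\hat\Theta_{\mathrm{mp}}}

\title{\bf Attaining the efficiency bound for parental origin effects with case-control mother-child genotype data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parental origin effects can be estimated from genotypes of case and control mother-child pairs. Tian, Zhang, Bureau, Hochner and Chen proposed a modified profile likelihood estimator that adjusts for covariates, and stated that it is asymptotically efficient under a technical condition on a mixed derivative. We show that this condition never holds, and we determine exactly when the estimator is efficient. If the distribution of the maternal genotype is unrestricted, efficiency holds only for two explicit families of penetrance functions. If the mothers are in Hardy-Weinberg equilibrium, it holds at no parameter value. In either model the variance for the parental origin effect can exceed the bound by an arbitrarily large factor, although in the first model a sharp inequality shows that the loss is of fourth order in the risk differences due to the child's alleles. A closed-form correction attains the bound in either model at every interior parameter value, under only a second moment condition and a rank condition on the predictors.
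\end{abstract}

Running title: Efficiency bounds for parental origin effects

\section{Introduction}

An allele has a parental origin effect if its influence on a trait differs between maternal and paternal transmission. Such effects are of particular interest for disorders of pregnancy and early life, where mothers and their children are much easier to recruit than complete trios.

Several methods have been developed for case-control samples of mother-child pairs. \citet{shi2008} showed that family-based constraints on the genotype distribution increase power, and \citet{lin2013} used linked markers to resolve the origin of a child's alleles. Covariates were accommodated by \citet{zhang2020,zhang2021} and \citet{tian2022}. These authors, following \citet{zhang2018}, avoid a saddle point problem by fixing the Lagrange multipliers of a profile likelihood at their limits. Theorem 1 of \citet{tian2022} gives consistency and asymptotic normality of the resulting estimator under seven regularity conditions. It gives efficiency under an eighth, (C8), which was examined only numerically. Our references to that paper are to its arXiv version.

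A related theory exists for choice-based sampling. As we shall see, the estimator of \citet{tian2022} is a conditional likelihood estimator of the type studied by \citet{manski1981}. It is known that such estimators need not be efficient when the prevalence is known, and efficient alternatives were given by \citet{cosslett1981} and \citet{imbens1992}. Auxiliary moment restrictions can be added by the method of moments or by empirical likelihood \citep{imbens1994,qin1994,qin2015,che2022}. The form of our bound and the idea of our correction come from this literature. Those general results, however, do not say at which parameter values the genetic estimator is efficient or how much it loses. They also usually assume identifiability and nonsingular moment matrices, and in the present problem the relevant moment matrix is singular at natural null hypotheses.

In this paper, we replace the regularity conditions by explicit conditions on the predictors, and give an estimator that is efficient at every interior parameter value (Theorem \ref{thm1}). We then prove that (C8) is never satisfied, and characterize the parameter values at which the modified profile likelihood estimator is nevertheless efficient (Theorem \ref{thm2}). Finally, we quantify its loss (Theorems \ref{thm3} and \ref{thm4}). The loss has two sources, the known prevalence and the Hardy-Weinberg proportions of the mothers. The first is usually negligible, but the second is present even when there is no genetic effect.

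\section{Method}

\subsection{Model and notations}

We use the model of \citet{tian2022}. Let $h_1,\ldots,h_S\in\{0,1\}^K$ be the distinct haplotypes at $K$ tightly linked single nucleotide polymorphisms (SNPs), with frequencies $\mu_1,\ldots,\mu_S$. Let $\alpha_s\in\{0,1\}$ be the allele of $h_s$ at the target SNP, where both values occur, and put $\theta=\sum_s\mu_s\alpha_s$. Each family has an unobserved triple $(i,j,l)$ indexing the transmitted maternal, untransmitted maternal and paternal haplotypes. The genotypes of mother and child are $G^m=h_i+h_j$ and $G^c=h_i+h_l$. At the target SNP,
\[
g^m=\alpha_i+\alpha_j,\qquad g^c_m=\alpha_i,\qquad g^c_p=\alpha_l,\qquad g^c=g^c_m+g^c_p .
\]
The observation for a family is $O=(Y,G^m,G^c,X)$, where $Y$ is disease status and $X$ is a covariate vector. With $W=(g^m,X)$, the model is
\begin{equation}\label{model}
\pr(i,j,l\mid W)=\frac{\mu_i\mu_j\mu_l\,1\{\alpha_i+\alpha_j=g^m\}}{\pr_\theta(g^m)},\qquad
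P:=\pr(Y=1\mid i,j,l,X)=\expit(\beta^\T z).
\end{equation}
Here $\pr_\theta$ is the binomial$(2,\theta)$ law, and $z$ is a known function of $(g^m,g^c_m,g^c_p,X)$ whose first component is 1. The main example is
\begin{equation}\label{pen}
\beta^\T z=\beta_0+\beta_{g^m}g^m+\beta_{g^c}g^c+\beta_{im}(g^c_m-g^c_p)+\beta_X^\T X+\beta_{g^mX}^\T g^mX+\beta_{g^cX}^\T g^cX,
\end{equation}
in which $\beta_{im}$ is the parental origin effect. The parameter is $\Theta=(\beta^\T,\mu_1,\ldots,\mu_{S-1})^\T$, with true value $\Theta_0$. We observe independent random samples of $n_1$ case families and $n_0$ control families, and $n=n_0+n_1$. The prevalence $f=\pr(Y=1)$ is known.

Let $\pi$ be the population law of $W$, and let $L=L(W;\Theta)=\pr(Y=1\mid W)$. Two models must be distinguished.
\begin{itemize}
\item In the \emph{unrestricted model} $\Mu$, the only constraint on $\pi$ is $\int L\,d\pi=f$.
\item In the \emph{Hardy-Weinberg model} $\Mh$, it is also required that $g^m$ has the law $\pr_\theta$. Equivalently, $i,j,l$ are independent with law $\mu$, and the law of $X$ given $g^m$ is unspecified.
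\end{itemize}
\citet{tian2022} derive \eqref{model} from the assumptions of $\Mh$, but their profile likelihood is that of $\Mu$. We treat both.

\subsection{A conditional likelihood for observed data}

Let $a_1=1-a_0$ be the limit of $n_1/n$. In all statistics, $a_1$ is replaced by $n_1/n$. Define
\[
c_1=\frac{a_1}{f},\quad c_0=\frac{a_0}{1-f},\quad \lambda_0=c_1-c_0,\quad \kappa=\log\frac{c_1}{c_0},\quad D=c_1L+c_0(1-L)=1+\lambda_0(L-f).
\]
Let $\pr^*$ be the law with density $c_Y$ relative to the population law, and write $E^*$ for its expectation. It is the mixture of the case and control laws with weights $a_1$ and $a_0$. Under $\pr^*$, the law of $W$ is $d\pi^*=D\,d\pi$, we have $q:=\pr^*(Y=1\mid W)=c_1L/D$, and the conditional log-likelihood given $W$ is
\[
\ell(O;\Theta)=\log\{c_Y\pr_\Theta(Y,G^m,G^c\mid W)/D(W;\Theta)\}.
\]
Up to a constant, the modified profile log-likelihood of \citet{tian2022} is $\lmp(\Theta)=\sum_{u=1}^n\ell(O_u;\Theta)$. We denote a global maximizer by $\Tmp$.

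The information that $\lmp$ leaves out lies in the constraints on $\pi$. They can be written $E^*m=0$, where
\begin{equation}\label{moments}
m=\frac1D\begin{pmatrix}c_0c_1(L-f)\\ g^m-2\theta\\ 1\{g^m=1\}-2\theta(1-\theta)\end{pmatrix}\ \text{ in }\Mh,
\qquad m=\frac{c_0c_1(L-f)}{D}=q-a_1\ \text{ in }\Mu .
\end{equation}
Conversely, any pair $(\Theta,\pi^*)$ with $\int m\,d\pi^*=0$ defines a member of the model through $d\pi=d\pi^*/D$. This is a probability law because $1/D=1-\lambda_0(L-f)/D$.

\subsection{An efficient estimator based on a one-step correction}

With all functions evaluated at $\Theta_0$, put
\begin{gather*}
U=\frac{\partial\ell}{\partial\Theta},\qquad I=E^*(UU^\T),\qquad B=E^*\frac{\partial m}{\partial\Theta^\T},\qquad \Omega=E^*(mm^\T),\\
N=\Omega+BI^{-1}B^\T,\qquad \Gamma=I^{-1}B^\T N^{-1},\qquad V=I^{-1}-\Gamma BI^{-1}.
\end{gather*}
Also let $b=E^*(UY)=E^*(\partial q/\partial\Theta)$, so that $b^\T$ is the first row of $B$, and let $d=I^{-1}b$. A bar denotes an average over the $n$ families. Given a preliminary estimator $\tilde\Theta$, estimate $I$, $B$ and $\Omega$ by averages at $\tilde\Theta$, form $\hat V$ and $\hat\Gamma$ from them, and define
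\begin{equation}\label{onestep}
\hat\Theta=\tilde\Theta+\hat V\,\bar U(\tilde\Theta)-\hat\Gamma\,\bar m(\tilde\Theta).
\end{equation}
If $\tilde\Theta=\Tmp$, the middle term is zero.

Let $\mathcal E$ be the event $(g^m,g^c)\ne(1,1)$, on which the parental origins are known. We need two conditions.
\begin{description}
\item[(A1)] All $\mu_s$ are positive, each value of $g^m$ has positive probability, and $0<a_1<1$.
\item[(A2)] $E|z|^2<\infty$, and $E(zz^\T1_{\mathcal E})$ is nonsingular.
\end{description}
Proofs of the next two results are in Appendices A and B.

\begin{lemma}\label{lem1}
Under (A1) and (A2), in either model, $\Theta_0$ is determined by the conditional law of $O$ given $W$ under $\pr^*$, and the matrices $I$ and $N$ are positive definite.
\end{lemma}

\begin{theorem}\label{thm1}
Suppose that the data come from $\Mu$ or $\Mh$, that $m$ is chosen accordingly, and that (A1) and (A2) hold. As $n\to\infty$, the following hold.
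\begin{description}
\item[(i)] Almost surely, $\Tmp$ exists for all large $n$ and converges to $\Theta_0$.
\item[(ii)] $n^{1/2}(\Tmp-\Theta_0)$ converges in distribution to $\mathcal N(0,\Vmp)$, where
\[
\Vmp=I^{-1}-dd^\T/(a_0a_1).
\]
\item[(iii)] If $\tilde\Theta-\Theta_0=O_p(n^{-1/2})$, then $n^{1/2}(\hat\Theta-\Theta_0)$ converges in distribution to $\mathcal N(0,V)$, and $\hat V\to V$ in probability.
\item[(iv)] The estimator in (iii) is asymptotically efficient. It is regular, and the limit law of every regular estimator is the convolution of $\mathcal N(0,V)$ with some probability law.
\end{description}
\end{theorem}

\begin{remark}\label{rem1}\rm
For \eqref{pen}, condition (A2) holds if $\cov(X\mid g^m)$ is finite and nonsingular for each value of $g^m$. Indeed, if $\delta^\T z=0$ on $\mathcal E$, then the intercept and the slope in $X$ vanish in each of the cells $(g^m,g^c_m,g^c_p)=(0,0,0)$, $(1,0,0)$, $(1,1,1)$, $(0,0,1)$. This forces $\delta=0$.
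\end{remark}

\begin{remark}\rm
If $\Omega$ is nonsingular, $V$ has the familiar form $(I+B^\T\Omega^{-1}B)^{-1}$. But $\Omega$ is singular in $\Mh$ whenever the covariates have no effect, since $m$ then consists of three centered functions of $g^m$. It is zero in $\Mu$ when no predictor has an effect. Formula \eqref{onestep} inverts only $I$ and $N$, and so covers these cases.
\end{remark}

\subsection{Implementation of the proposed method}

One may take $\tilde\Theta=\Tmp$. The following procedure needs no non-concave maximization.
\begin{enumerate}
\item[(1)] Obtain $\tilde\beta$ by logistic regression of $Y$ on $z$, with offset $\kappa$, among the families in $\mathcal E$.
\item[(2)] Among families whose mother is homozygous at all $K$ SNPs, let $\tilde\mu_s$ be the proportion with $G^c-G^m/2=h_s$, each family being weighted by $1/c_Y$.
\item[(3)] Apply \eqref{onestep}, and base Wald tests and intervals on $\hat V/n$.
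\end{enumerate}
The estimator in step (1) is $n^{1/2}$-consistent by the proof of Theorem \ref{thm1}(i)--(ii), applied to the logistic likelihood. The one in step (2) is a ratio of averages with limit $\mu_s$. Hence Theorem \ref{thm1}(iii)--(iv) applies.

\section{Efficiency Comparisons}

Write $\Vu$ and $\Vh$ for the bounds $V$ in $\Mu$ and $\Mh$. A superscript $im$ denotes the diagonal entry for $\beta_{im}$. Throughout this section we assume (A1) and the following condition, which implies (A2).
\begin{description}
\item[(A3)] The true law belongs to $\Mh$. The penetrance is \eqref{pen}, possibly with its last one, two or three terms deleted, in which case their coefficients are read as zero. If covariates are present, then $E|X|^2<\infty$, and the three laws of $X$ given $g^m$ have a common support $\mathcal X$ that lies in no hyperplane.
\end{description}

\subsection{When the modified profile likelihood is efficient}

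The profile likelihood of \citet{tian2022} is built from the function
\[
l_0(\Theta,\lambda)=\sum_u\log\pr_\Theta(Y_u,G^m_u,G^c_u\mid W_u)-\sum_u\log[n\{1+\lambda(L_u-f)\}].
\]
Their condition (C8) is that $E(\partial^2l_0/\partial\Theta\,\partial\lambda)=0$ at $(\Theta_0,\lambda_0)$. Let $\rho^2=\min_\delta E^*(Y-q-\delta^\T U)^2$. The next theorem is proved in Appendices C and D.

\begin{theorem}\label{thm2}
\begin{description}
\item[(i)] Condition (C8) fails at every parameter value.
\item[(ii)] We have
\begin{equation}\label{gap}
\Vmp-\Vu=\frac{\rho^2}{a_0a_1(a_0a_1-\rho^2)}\,dd^\T .
\end{equation}
This is zero if and only if one of the following holds:
\begin{description}
\item[(a)] $\beta_{g^c}=\beta_{im}=0$ and $\beta_{g^cX}=0$;
\item[(b)] $\beta_{g^c}=-\beta_{im}\ne0$, $\beta_{g^m}=0$, $\beta_{g^mX}=\beta_{g^cX}=0$, and $|\beta_0-\beta_{im}+\beta_X^\T X|$ is almost surely constant.
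\end{description}
\item[(iii)] At every parameter value, $\Vu-\Vh$ is positive semidefinite and nonzero. Thus $\Tmp$ is never efficient in $\Mh$.
\item[(iv)] Fix the list of haplotypes and the laws of $X$ given $g^m$, and let $f$ be the prevalence implied by $\Theta_0$. Suppose that $X$ is bounded or that the $g^cX$ term is deleted. Then $\Vmp^{im}>\Vu^{im}\ge\Vh^{im}$ for Lebesgue-almost every $(\Theta_0,a_1)$.
\end{description}
\end{theorem}

So the efficiency statement of \citet{tian2022} is vacuous with (C8) and false without it. Case (a) says that the child's alleles have no effect. Case (b) says that only the paternal allele acts, and that it changes every child's risk by the same amount.

\subsection{The impact of the prevalence constraint}

The size of the gap \eqref{gap} is governed by
\[
\varepsilon=E^*\{\var^*(P\mid W)\}/(a_0a_1).
\]
If the risks of two children with the same $W$ never differ by more than $\Delta$, then $\varepsilon\le\Delta^2/(4a_0a_1)$. The next theorem is proved in Appendix E.

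\begin{theorem}\label{thm3}
\begin{description}
\item[(i)] If $\varepsilon<1$, then for every linear combination $e^\T\Theta$, $e\neq0$, that does not involve $\beta_0$,
\begin{equation}\label{fourth}
1\le\frac{e^\T\Vmp e}{e^\T\Vu e}\le1+\frac{\varepsilon^2}{4(1-\varepsilon)} .
\end{equation}
The constant $1/4$ cannot be lowered, even for arbitrarily small $\varepsilon$.
\item[(ii)] Take one SNP, no covariates, $\theta\le1/2$, and $P/(1-P)=2^{g^m+g^c_p-1}$. Then $\Vmp^{im}/\Vu^{im}\to\infty$ as $a_1\to1$.
\end{description}
\end{theorem}

With equal numbers of cases and controls and $\Delta=0.1$, the relative loss in \eqref{fourth} is below $3\times10^{-5}$. In such studies, fixing the multiplier costs almost nothing relative to the bound in $\Mu$.

\subsection{The impact of Hardy-Weinberg equilibrium}

Put $v=\theta(1-\theta)$ and $r=(a_1-f)^2/(a_0a_1)$. The haplotype structure enters the next result through two numbers:
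\[
\omega=\frac1vE\var(g^c_p\mid G^m,G^c),\qquad
\zeta=\frac1v\min_{\nu\in\mathbb R^S}\var\{g^m+g^c-E(\nu_i+\nu_j+\nu_l\mid G^m,G^c)\}.
\]
The proof is in Appendix F.

\begin{theorem}\label{thm4}
\begin{description}
\item[(i)] Suppose that all coefficients other than $\beta_0$ are zero and that $X$ is independent of $g^m$. Let $J(x)=4a_0a_1v\{3-\omega-16/(6+rx)\}$. Then $\zeta>0$ and
\[
\frac1{\Vh^{im}}=J(\zeta),\qquad \frac1{\Vmp^{im}}=J\Big(\frac{2\zeta}{2+(1+r)\zeta}\Big).
\]
Hence $\Vmp^{im}>\Vh^{im}$ for every haplotype structure, unless $a_1=f$. For one SNP,
\begin{equation}\label{nullratio}
\frac{\Vmp^{im}}{\Vh^{im}}=\frac{3/(1-3v)+r/(1-v)}{3/(1-3v)+r/(3-v)} .
\end{equation}
\item[(ii)] For each fixed $a_1\in(0,1)$, the ratios $\Vu^{im}/\Vh^{im}$ and $\Vmp^{im}/\Vh^{im}$ are unbounded over the parameter values. This is so already for one SNP and no covariates.
\end{description}
\end{theorem}

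Table \ref{tab1} gives values of \eqref{nullratio}. For a balanced study of a rare disease with $\theta=0.1$, the modified profile likelihood needs about 16\% more families than \eqref{onestep} for the same asymptotic precision.

\begin{table}[ht]
\centering
\caption{The variance ratio \eqref{nullratio} for $f=0.01$}\label{tab1}
\begin{tabular}{lcccc}
\hline
Cases\,:\,controls & $\theta=0.05$ & $\theta=0.1$ & $\theta=0.3$ & $\theta=0.5$\\
\hline
1\,:\,4 & 1.045 & 1.041 & 1.025 & 1.018\\
1\,:\,1 & 1.179 & 1.163 & 1.103 & 1.075\\
2\,:\,1 & 1.332 & 1.307 & 1.200 & 1.148\\
\hline
\end{tabular}
\end{table}

\section{Discussion}

The modified profile likelihood discards one constraint in $\Mu$ and three in $\Mh$, and the correction \eqref{onestep} recovers the information in them. The Hardy-Weinberg correction places no restriction on the law of $X$ given $g^m$. It does rely on equilibrium among the mothers, and need not be consistent without it. When that assumption is doubtful, the correction for $\Mu$ is the appropriate one.

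Our results are asymptotic, and we have not studied finite sample behavior. We have assumed a known prevalence and completely observed genotypes. We have not proved Theorem \ref{thm2}(iv) for models that have both unbounded covariates and a $g^cX$ term; Theorem \ref{thm1} and Theorem \ref{thm2}(i)--(iii) do cover such models.

\appendix

\section*{Appendix A. Preliminaries and proof of Lemma \ref{lem1}}

In the appendices we write $g,t,p$ for $g^m,g^c_m,g^c_p$. We put $G=(G^m,G^c)$ and $\sigma^2=a_0a_1$, and $\|\cdot\|$ is the norm of $L^2(\pr^*)$.

For a direction $\delta$ in the parameter space, let $\delta_\beta$ be its $\beta$-part and let $\nu_s$ be the derivative of $\log\mu_s$ in that direction. Thus $\sum_s\mu_s\nu_s=0$. Since $\pr^*(Y,i,j,l\mid W)$ is proportional to $c_YP^Y(1-P)^{1-Y}\mu_i\mu_j\mu_l$ on the triples compatible with $g$,
\begin{equation}\label{score}
\delta^\T U=E^*(C_\delta\mid O)-E^*(C_\delta\mid W),\qquad C_\delta=(Y-P)\delta_\beta^\T z+\nu_i+\nu_j+\nu_l .
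\end{equation}
Two facts will be used repeatedly.
\begin{description}
\item[(F1)] On $\mathcal E$, the vector $z$ is observed and $\pr^*(Y=1\mid G,X)=\expit(\kappa+\beta^\T z)$. There the law of $(i,j,l)$ given $O$ does not involve $Y$. So the value of $\delta^\T U$ at $Y=1$ exceeds its value at $Y=0$ by $\delta_\beta^\T z$.
\item[(F2)] The genotypes $G=(2h_i,h_i+h_l)$ arise only from the triple $(i,i,l)$.
\end{description}

Let $z_{\max}(W)\ge1$ be the largest value of $|z|$ over the pairs $(t,p)$ compatible with $g$. By (A1) and (A2), $E^*z_{\max}^2<\infty$. The function $\ell$ is a difference of logarithms of finite sums of the weights above. Hence, uniformly for $(\Theta,a_1)$ in compact sets,
\begin{equation}\label{env}
|m|\le C,\qquad |\ell|+|U|+|\partial m/\partial\Theta^\T|\le Cz_{\max},\qquad |\partial^2\ell/\partial\Theta\,\partial\Theta^\T|\le Cz_{\max}^2 .
\end{equation}
All these functions are continuous in $(\Theta,a_1)$. Their averages, and those of $UU^\T$ and $mm^\T$, therefore obey the strong law uniformly on compact sets. The identities $E^*U=0$ and $E^*m=0$ hold exactly for each value of $a_1$. Together with continuity in mean square, this shows that using $n_1/n$ in place of $a_1$ affects none of the limits below.

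\emph{Identifiability.} By (F1) and (A2), the conditional law determines $\beta$. Dividing it by $c_Y$ and renormalizing gives $\pr(G\mid W)$. For fixed $i$, (F2) shows that the probability of $(2h_i,h_i+h_l)$ is proportional to $\mu_l$. This determines $\mu$.

\emph{The matrix $I$.} If $\delta^\T U=0$ almost surely, then $\delta_\beta=0$ by (F1) and (A2). By (F2), $2\nu_i+\nu_l$ then does not depend on $l$. So $\nu$ is constant, and hence zero.

\emph{The matrix $N$.} Suppose $e^\T Ne=0$. Then $e^\T m=0$ almost surely and $e^\T B=0$. Write $m=\psi/D$. Because $e^\T\psi=0$ almost surely, $e^\T B=E^*\{D^{-1}\partial(e^\T\psi)/\partial\Theta^\T\}$. Its $\beta_0$ entry is $e_1c_0c_1E(\partial L/\partial\beta_0)$. Since $\partial L/\partial\beta_0>0$, we get $e_1=0$. In $\Mh$, the two remaining components of $\psi$ are linearly independent functions of $g$, so $e=0$. \hfill$\square$

\section*{Appendix B. Proof of Theorem \ref{thm1}}

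\emph{Part (i).} We have $\ell\le0$ everywhere. On $\mathcal E$, (F1) gives
\[
\ell\le\log\pr^*_\Theta(Y\mid G,X)\le|\kappa|-\{(1-2Y)\beta^\T z\}_+ .
\]
By (A2), the function $e\mapsto E^*[1_{\mathcal E}\{(1-2Y)e^\T z\}_+]$ is continuous and positive on the unit sphere, and its sample version converges uniformly there. On the event $G=(2h_s,2h_s)$, which has positive probability, (F2) gives
\[
\exp(\ell)\le \exp(|\kappa|)\,\mu_s^3/\pr_\theta(2\alpha_s)\le \exp(|\kappa|)\,\mu_s .
\]
Hence there are constants $C_1,C_2>0$ such that, almost surely, for all large $n$ and all $\Theta$,
\[
\bar\ell(\Theta)\le C_1-C_2\max\{|\beta|,|\log\mu_1|,\ldots,|\log\mu_S|\}.
\]
Since $\bar\ell(\Theta_0)$ has a finite limit, maximizers exist and eventually lie in a fixed compact subset of the parameter space. On that set $\bar\ell$ converges uniformly to $E^*\ell$. By Jensen's inequality and Lemma \ref{lem1}, the limit has the unique maximizer $\Theta_0$. This proves (i).

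\emph{Part (ii).} The conditional likelihood identity gives $E^*(\partial U/\partial\Theta^\T)=-I$. By \eqref{env} and Taylor expansion, $\Tmp-\Theta_0=I^{-1}\bar U+o_p(n^{-1/2})$. The central limit theorem for the two samples gives $n^{1/2}\bar U$ the limiting covariance $E^*\cov(U\mid Y)$. Since $E^*(U\mid Y)=b(Y-a_1)/\sigma^2$, this equals $I-bb^\T/\sigma^2$.

\emph{Part (iii).} Consistency of $\hat V$ and $\hat\Gamma$ follows from Lemma \ref{lem1} and the uniform strong law. The definitions give
\begin{equation}\label{ident}
VI+\Gamma B=\mathrm{Id},\qquad BV=\Omega\Gamma^\T .
\end{equation}
Expand $\bar U(\tilde\Theta)$ and $\bar m(\tilde\Theta)$ about $\Theta_0$. By the first identity the terms in $\tilde\Theta-\Theta_0$ cancel, leaving
\[
\hat\Theta-\Theta_0=\bar\phi+o_p(n^{-1/2}),\qquad \phi=VU-\Gamma m .
\]
Since $E^*(U\mid W)=0$, we have $E^*(\phi\phi^\T)=VIV+\Gamma\Omega\Gamma^\T=(VI+\Gamma B)V=V$. Also, $E^*(\phi Y)=Vb-\Gamma E^*\{m(q-a_1)\}$ is the first column of $VB^\T-\Gamma\Omega=0$. Thus $E^*(\phi\mid Y)=0$, and the limiting covariance under case-control sampling is $V$.

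\emph{Part (iv).} Regularity is understood with respect to the paths $(\Theta_\eta,\pi^*_\eta)$ in the model for which $\Theta_\eta=\Theta_0+\eta\delta+o(\eta)$ and $d\pi_\eta^*/d\pi^*=1+\eta k+o(\eta)$ uniformly, with $k$ bounded. Differentiating the constraint shows that the score of such a path lies in the linear space
\[
\mathcal T=\{\tau=\delta^\T U+k(W):\ k\text{ bounded},\ E^*k=0,\ B\delta+E^*(mk)=0\}.
\]
Conversely, every element of $\mathcal T$ is such a score. To see this, consider the equation
\[
\int m(\cdot\,;\Theta)\{1+\eta k+w^\T m(\cdot\,;\Theta_0)\}\,d\pi^*=0
\]
near $(\Theta,w,\eta)=(\Theta_0,0,0)$. Its left side is continuously differentiable by \eqref{env}. The derivative in $(\Theta,w)$ is $(B,\Omega)$, which has full row rank because $N$ is nonsingular. The implicit function theorem therefore gives a curve of solutions with tangent $(\delta,0,1)$.

The conditional model is continuously differentiable with continuous information. So these paths are differentiable in quadratic mean \citep[Lemma 7.6]{vdv1998}. Along them $\pr^*(Y=1)=a_1$ is fixed, so $\tau$ is also the score of the case law and of the control law. At $\eta=n^{-1/2}$, the log-likelihood ratio of the two samples is thus $n^{1/2}\bar\tau-\|\tau\|^2/2+o_p(1)$, and $n^{1/2}\bar\tau$ converges in distribution to $\mathcal N(0,\|\tau\|^2)$.

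By \eqref{ident}, each component of $\phi$ belongs to $\mathcal T$, and for every $\tau\in\mathcal T$,
\begin{equation}\label{deriv}
E^*(\phi\tau)=VI\delta-\Gamma E^*(mk)=(VI+\Gamma B)\delta=\delta .
\end{equation}
Le Cam's third lemma now shows that $\hat\Theta$ is regular. We use the convolution theorem in the following form \citep[Theorem 3.11.2]{vdvw1996}. Suppose that the log-likelihood ratios have the above expansion over a linear space $\mathcal T$, and that the derivative of the parameter is $E^*(\phi\tau)$ with the components of $\phi$ in $\mathcal T$. Then every regular limit law has $\mathcal N\{0,E^*(\phi\phi^\T)\}$ as a convolution factor. This proves (iv). \hfill$\square$

\medskip
For later use, \eqref{deriv} and the Cauchy-Schwarz inequality give
\begin{equation}\label{variational}
e^\T Ve=\max_{0\ne\tau\in\mathcal T}(e^\T\delta)^2/\|\tau\|^2 .
\end{equation}

\section*{Appendix C. Proof of Theorem \ref{thm2}(i)--(iii)}

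\emph{Part (i).} For every sample, at $\lambda=\lambda_0$,
\[
\frac{\partial^2l_0}{\partial\beta_0\,\partial\lambda}=-\sum_u\frac{\partial L_u/\partial\beta_0}{D_u^2}<0 .
\]

\emph{Part (ii).} Let $T=Y-q$. Then $E^*(UT)=b$ and $\|T\|^2=\sigma^2-\|q-a_1\|^2$. Hence $\rho^2=\sigma^2-\|q-a_1\|^2-b^\T d$. In $\Mu$ this says that $N=\sigma^2-\rho^2$, and \eqref{gap} follows. As $b\ne0$, the gap is zero exactly when $T=\delta^\T U$ for some $\delta$.

In both (a) and (b), $P=\varphi(W)+\gamma p$ for a function $\varphi$ and a constant $\gamma$. Take $\delta_\beta=(1,0,\ldots,0)^\T$ and $\nu_s=\gamma(\alpha_s-\theta)$. Then $C_\delta-Y$ is a function of $W$, so $\delta^\T U=T$ by \eqref{score}.

Conversely, suppose $\delta^\T U=T$ almost surely. By continuity, this holds for every $x\in\mathcal X$ and every possible $(Y,G)$. By (F1) and (A2), $\delta_\beta=(1,0,\ldots,0)^\T$. So $E^*(P-\nu_i-\nu_j-\nu_l\mid O)$ is a function of $W$. Write $P_{gtp}$ for the penetrance at a given $x$. Applying (F2) with $\alpha_i=0$ shows that $\nu_l-P_{00\alpha_l}$ does not depend on $l$. Hence $\nu_l=\gamma\alpha_l+\text{constant}$, where $\gamma$ does not depend on $x$. Therefore
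\begin{equation}\label{cond}
E^*(P-\gamma p\mid O)\text{ is a function of }W .
\end{equation}
On $\mathcal E$, this gives
\begin{equation}\label{incr}
P_{001}-P_{000}=P_{211}-P_{210}=P_{111}-P_{100}=\gamma .
\end{equation}
Next average \eqref{cond} over the families with $g=g^c=1$, $Y=y$ and $X=x$. Given $g=g^c=1$, the origins $(t,p)=(1,0)$ and $(0,1)$ have population probabilities $1-\theta$ and $\theta$. The function in \eqref{cond} equals $P_{100}=P_{111}-\gamma$. So for $y=0,1$,
\[
(1-\theta)P_{110}^y(1-P_{110})^{1-y}(P_{110}-P_{100})=\theta P_{101}^y(1-P_{101})^{1-y}(P_{111}-P_{101}).
\]

Suppose that $P_{110}\ne P_{100}$ at some $x\in\mathcal X$. Dividing the two equations gives $P_{110}=P_{101}$, that is, $\beta_{im}=0$. Then $w=|\beta_{g^c}+\beta_{g^cX}^\T x|$ is positive. Up to a common sign, the three differences in \eqref{incr} are increments of $\expit$ over intervals of lengths $w$, $w$ and $2w$. The center of the third interval is midway between the other two centers. The increment of $\expit$ over an interval of given length is a strictly decreasing function of the absolute value of its center. So the third increment is strictly larger than the smaller of the first two, contradicting \eqref{incr}.

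Thus $\beta_{g^c}+\beta_{im}+\beta_{g^cX}^\T x=0$ on $\mathcal X$. By (A3), $\beta_{g^c}=-\beta_{im}$ and $\beta_{g^cX}=0$. If $\beta_{im}=0$, we are in case (a). Otherwise \eqref{incr} concerns intervals of common length $2|\beta_{im}|$, and requires the absolute value of their centers,
\[
|\beta_0-\beta_{im}+\beta_X^\T x+g(\beta_{g^m}+\beta_{g^mX}^\T x)|,
\]
to be constant for $g=0,1,2$ and $x\in\mathcal X$. An affine function of $g$ with the same absolute value at three points is constant. So $\beta_{g^m}=0$ and $\beta_{g^mX}=0$, and we are in case (b).

\emph{Part (iii).} The space $\mathcal T$ for $\Mh$ is contained in that for $\Mu$, so $\Vh\le\Vu$ by \eqref{variational}. The matrix $I^{-1}-\Vu$ has rank one, and $I^{-1}-\Vh$ has the rank of the $B$ for $\Mh$. It suffices to show that the first two rows of this $B$ are linearly independent.

Put $w=(\partial L/\partial\beta_0)/D^2>0$, and note that $\partial L/\partial\beta_{g^m}=g\,\partial L/\partial\beta_0$. The minor formed by these rows and the columns for $\beta_0$ and $\beta_{g^m}$ is
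\[
-\lambda_0c_0c_1[E^*(w)E^*(wg^2)-\{E^*(wg)\}^2].
\]
This is nonzero if $\lambda_0\ne0$. If $\lambda_0=0$, the second row is $-2\,\partial\theta/\partial\Theta^\T$. It is nonzero and has zero $\beta$ entries, whereas the first row has a positive $\beta_0$ entry. \hfill$\square$

\section*{Appendix D. Proof of Theorem \ref{thm2}(iv)}

By part (ii), $\rho>0$ off the hyperplane $\beta_{g^c}+\beta_{im}=0$. By \eqref{gap}, it remains to show that $d_{im}\ne0$ almost everywhere. For each $\Theta$ the map $a_1\mapsto\kappa$ is a diffeomorphism, so we may use $(\Theta,\kappa)$ as coordinates.

Fix $\beta_X$ and $\beta_{g^mX}$. The other coefficients multiply bounded predictors. A small complex perturbation of these coefficients, of $\mu$ and of $\kappa$ multiplies each weight $\exp(\kappa y)P^y(1-P)^{1-y}\mu_i\mu_j\mu_l$ by a holomorphic factor that is close to 1, uniformly in $x$. The same is then true of sums of such weights. So the integrands defining $I$ and $b$ are holomorphic on a neighborhood not depending on $x$, and are dominated by $Cz_{\max}^2$. Hence $d_{im}$ is real analytic in the remaining coordinates. A nonzero analytic function on a connected open set vanishes only on a null set. By Fubini's theorem, it is enough to find one point with $d_{im}\ne0$.

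Let $R=E^*(P\mid O)-E^*(P\mid W)$. By \eqref{score}, the score for $\beta_0$ is $T-R$. Let $\tilde U$ be the residual of the score for $\beta_{im}$ after projection on the other components of $U$. Then
\begin{equation}\label{dim}
d_{im}=E^*(\tilde UT)/\|\tilde U\|^2=E^*(\tilde UR)/\|\tilde U\|^2 .
\end{equation}

\emph{Step 1: the scores in case (a).} Choose a base point satisfying (a) with $\theta\ne1/2$. There $P=L$, and $Y$ is independent of $(i,j,l)$ given $W$. Put
\[
\hat t=E(t\mid G)-g/2,\qquad \hat p=E(p\mid G)-\theta,\qquad \Lambda=L(1-L).
\]
Let $\mathcal K$ be the space of functions $k_\nu=E(\nu_i+\nu_j+\nu_l\mid G)-E(\nu_i+\nu_j+\nu_l\mid g)$. Let $\Pi_\kappa$ be the projection on $\mathcal K$ in $L^2(\pr^*)$. Formula \eqref{score} becomes
\begin{equation}\label{nullscore}
\begin{split}
\delta^\T U&=(Y-L)\xi_\delta+(Y-q)\delta_\beta^\T E(z\mid W)+k_\nu,\\
\xi_\delta&=\delta_{im}(\hat t-\hat p)+(\delta_{g^c}+\delta_{g^cX}^\T X)(\hat t+\hat p).
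\end{split}
\end{equation}
The middle term of $\delta^\T U$ is orthogonal to the other two. It lies in the span of the scores for $\beta_0$, $\beta_{g^m}$, $\beta_X$ and $\beta_{g^mX}$. It is therefore absent from $\tilde U$, and
\[
\tilde U=(Y-L)\xi^{(\kappa)}+k^{(\kappa)},\qquad \xi^{(\kappa)}=\hat t-\hat p+F_\kappa(X)(\hat t+\hat p),\qquad k^{(\kappa)}\in\mathcal K .
\]
Here $F_\kappa$ is affine, is constant if the $g^cX$ term is deleted, and has coefficients continuous in $\kappa$. Orthogonality of $\tilde U$ to $\mathcal K$ gives
\begin{equation}\label{condU}
E^*(\tilde U\mid G,X)=(\mathrm{Id}-\Pi_\kappa)\{(q-L)\xi^{(\kappa)}\}.
\end{equation}
At $\kappa=0$ we have $q=L$, and orthogonality of $\tilde U$ to $(Y-L)(\hat t+\hat p)$ gives
\begin{equation}\label{orth}
E\{\Lambda\xi^{(0)}(\hat t+\hat p)\}=0 .
\end{equation}

\emph{Step 2: $\Lambda\xi^{(0)}\notin\mathcal K$.} Suppose that $\Lambda\xi^{(0)}=k_\nu$. By (F2), $\nu_l$ depends only on $\alpha_l$, so $k_\nu$ is a multiple of $\hat p$. Given $g=1$, the pair $(\hat t,\hat p)$ equals $(-1/2,-\theta)$ at $g^c=0$ and $(1/2,1-\theta)$ at $g^c=2$. These vectors are independent because $\theta\ne1/2$. So the coefficient $1+F_0$ of $\hat t$ vanishes on $\mathcal X$, and $\xi^{(0)}=-2\hat p$. Since $\hat t+\hat p=g^c-g/2-\theta$ is observed, $E\{\hat p(\hat t+\hat p)\mid W\}=v$. The left side of \eqref{orth} is then $-2vE\Lambda\ne0$, a contradiction.

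\emph{Step 3: perturbation.} Choose $\delta$ with $\xi_\delta=\xi^{(0)}$ and with no components other than $\delta_{im}$, $\delta_{g^c}$ and $\delta_{g^cX}$. Move the base point by $\eta\delta$, keeping $\kappa$ fixed. As $\eta\to0$, $R/\eta\to\Lambda\xi^{(0)}$ boundedly. By \eqref{condU},
\[
\eta^{-1}E^*(\tilde UR)\to E^*\big[\Lambda\xi^{(0)}\,(\mathrm{Id}-\Pi_\kappa)\{(q-L)\xi^{(\kappa)}\}\big].
\]
Since $q=\expit(\kappa+\logit L)$, we have $(q-L)/\kappa\to\Lambda$ boundedly as $\kappa\to0$. The right side divided by $\kappa$ therefore tends to $E[\{(\mathrm{Id}-\Pi_0)\Lambda\xi^{(0)}\}^2]$, which is positive by Step 2. Take a small $\kappa\ne0$ and then a small $\eta\ne0$. By \eqref{dim}, $d_{im}\ne0$. \hfill$\square$

\section*{Appendix E. Proof of Theorem \ref{thm3}}

\emph{Part (i).} Let $R$ be as in Appendix D, and let $\Pi$ be the projection on the span of $U$. Since $T-R$ is the score for $\beta_0$ and $e$ has no $\beta_0$ component,
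\[
\rho^2=\|R-\Pi R\|^2,\qquad e^\T d=E^*\{(e^\T I^{-1}U)R\}.
\]
Put $\varepsilon_1=(e^\T d)^2/(\sigma^2e^\T I^{-1}e)$ and $\varepsilon_2=\rho^2/\sigma^2$. Then $\sigma^2\varepsilon_1$ is the squared norm of the projection of $R$ on $e^\T I^{-1}U$, so it is at most $\|\Pi R\|^2$. Thus $\varepsilon_1+\varepsilon_2\le\|R\|^2/\sigma^2\le\varepsilon$. By \eqref{gap},
\[
\frac{e^\T\Vmp e}{e^\T\Vu e}=\frac{1-\varepsilon_1}{1-\varepsilon_1/(1-\varepsilon_2)}=1+\frac{\varepsilon_1\varepsilon_2}{1-\varepsilon_1-\varepsilon_2},
\]
which gives \eqref{fourth}.

For sharpness, take one SNP, no covariates, $a_1=0.8$, $P=\expit(\logit0.4+\eta t)$ and $e^\T\Theta=\beta_{g^c}+\beta_{im}$. As $\eta\to0$, we have $f\to0.4$, $R/\eta\to0.24\,\hat t$ and $\sigma^2\varepsilon/\eta^2\to0.24^2v/2$. At $\eta=0$, by \eqref{nullscore}, the scores span the same space as
\[
Y-a_1,\quad (Y-a_1)g,\quad (Y-f)\hat t,\quad (Y-f)\hat p,\quad \hat p .
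\]
Moreover, $e^\T I^{-1}U$ is proportional to the residual of $(Y-f)\hat t$ on the other four. The event $g=g^c=1$ has probability $v$, and on it $t=1-p$ has variance $v$. Hence
\[
\|\hat t\|^2=v/2-v^2,\qquad \|\hat p\|^2=v-v^2,\qquad E(\hat t\hat p)=v^2 .
\]
As $\theta\to0$, the correlation of $\hat t$ and $\hat p$ tends to zero, and $\|\hat t\|^2\sim v/2$. The projections of $\hat t$ on the span of $U$ and on $e^\T I^{-1}U$ are then both asymptotic to its projection on $(Y-f)\hat t$. That projection carries the fraction $(a_1-f)^2/E^*(Y-f)^2=1/2$ of $\|\hat t\|^2$. Letting $\eta\to0$ and then $\theta\to0$ therefore gives $\varepsilon\to0$ and $\varepsilon_1\varepsilon_2/\varepsilon^2\to1/4$.

\emph{Part (ii).} As $a_1\to1$, we have $D\to L/f$ and $I=I_1+O(a_0)$. Here $I_1$ is the information in $g^c$ given $g$ among cases. We first find its null space. Write
\[
C_\delta=(1-P)(\delta_0+\delta_gg+\delta_tt+\delta_pp)+\delta_\theta p+\text{a function of }g,
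\]
where $\delta_\theta$ is the change in $\logit\theta$ and $\delta_{im}=(\delta_t-\delta_p)/2$. Then $I_1\delta=0$ if and only if $E(C_\delta\mid g,g^c,Y=1)$ does not depend on $g^c$. For $g=0,1,2$, the values of $1-P$ are $2/3,1/2,1/3$ when $p=0$, and $1/2,1/3,1/5$ when $p=1$.

At $g=1$, equality of the values at $g^c=0,1,2$ implies $\delta_t\{(1-\theta)/4-2\theta/9\}=0$. Since $\theta\le1/2$, we get $\delta_t=0$. The remaining conditions are
\[
\delta_\theta+\frac{\delta_p}2-\frac{\delta_0}6=0,\qquad
\delta_\theta+\frac{\delta_p}3-\frac{\delta_0+\delta_g}6=0,\qquad
\delta_\theta+\frac{\delta_p}5-\frac{2(\delta_0+2\delta_g)}{15}=0 .
\]
So the null space is spanned by the direction $\delta^\circ$ with $(\delta_0,\delta_g,\delta_t,\delta_p,\delta_\theta)=(1,-1,0,1,-1/3)$. It has $\delta^\circ_{im}=-1/2$.

The bound $\Vu$ is unchanged if $m$ is rescaled to $(L-f)/D$. After this rescaling, $\Omega$ has a positive limit because $L$ is not constant, and $B\to fE(\partial\log L/\partial\Theta^\T)$. The derivative of $\log L$ in the direction $\delta^\circ$ is $(2+\theta)/3$, $\theta/3$ and $(\theta-1)/3$ at $g=0,1,2$. Its mean is $(1-\theta)(2-\theta)/3\ne0$. Hence $\Vu=(I+B^\T B/\Omega)^{-1}$ has a finite limit.

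Now let $e$ be the column of $I^{-1}$ for $\beta_{im}$. Since $e^\T I\delta^\circ=-1/2$ and $I\delta^\circ=O(a_0)$, we have $|e|\ge C/a_0$ for some $C>0$. Since $Ie$ is bounded, every limit point of $e/|e|$ is $\pm\delta^\circ/|\delta^\circ|$. In the limit, $\delta^{\circ\T}U$ is zero for cases. By (F1), it equals $g-p-1$ for controls in $\mathcal E$, which is not constant. Therefore, for some $C'>0$,
\[
\Vmp^{im}=E^*\var(e^\T U\mid Y)\ge a_0\var(e^\T U\mid Y=0)\ge C'/a_0\to\infty . \tag*{$\square$}
\]

\section*{Appendix F. Proof of Theorem \ref{thm4}}

\emph{Part (i).} This is case (a) of Theorem \ref{thm2}, so $\Vmp=\Vu$. Under $\pr^*$, $Y$ is independent of $(G,X)$, and $(G,X)$ has its population law. Since $c_Y$ is fixed along a path, the scores are those of the population law:
\[
\tau=(Y-f)\xi+k,\qquad \xi=\delta_\beta^\T E(z\mid G,X).
\]
The prevalence constraint says that $E\xi=0$, and $k$ ranges freely over the space $\mathcal L$ of scores for the law of $(G,X)$. We have $\|\tau\|^2=\sigma^2\|\xi\|^2+\|(a_1-f)\xi+k\|^2$. By \eqref{variational},
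\begin{equation}\label{minim}
1/V^{im}=\sigma^2\min_{\delta_{im}=1}\{\|\xi\|^2+r\,\mathrm{dist}^2(\xi,\mathcal L)\}.
\end{equation}
As $X$ is independent of $G$, both $\xi$ and $\mathcal L$ split orthogonally into functions of $G$ and functions with conditional mean zero given $G$. At the minimum the second part of $\xi$ is zero, so the covariates may be dropped. Let $\mathcal S$ be the space of centered functions $E(\nu_i+\nu_j+\nu_l\mid G)$. Then $\mathcal L=\mathcal S$ in $\Mh$. In $\Mu$, $\mathcal L$ is the sum of $\mathcal S$ and the centered functions of $g$.

Let $Z_0$, $Z_+$ and $Z_-$ be $E(g+p\mid G)$, $g+g^c$ and $g-g^c$, each centered and divided by $v^{1/2}$. Since $t-p=g^c+2g-2(g+p)$, the admissible $\xi$ are
\[
\xi=-2v^{1/2}(Z_0-xZ_+-yZ_-),\qquad x,y\in\mathbb R .
\]
Interchanging $j$ and $l$ preserves the law of $(i,j,l)$ and swaps $G^m$ with $G^c$. It fixes $Z_+$ and every element of $\mathcal S$, and it changes the sign of $Z_-$. So $Z_-$ is orthogonal to $Z_+$ and $\mathcal S$. Further, $Z_0\in\mathcal S$ and
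\[
\|Z_0\|^2=3-\omega,\quad E(Z_0Z_+)=4,\quad \|Z_+\|^2=6,\quad \|Z_-\|^2=2,\quad \mathrm{dist}^2(Z_+,\mathcal S)=\zeta .
\]
Thus the right side of \eqref{minim} is $4\sigma^2v$ times the minimum of
\[
3-\omega-8x+6x^2+2y^2+rQ(x,y),
\]
where $Q$ is the squared distance from $xZ_++yZ_-$ to $\mathcal L$.

In $\Mh$, $Q=\zeta x^2+2y^2$, and minimizing gives $J(\zeta)$. In $\Mu$, the centered functions of $g$ are spanned by $Z_++Z_-$ and $(\alpha_i-\theta)(\alpha_j-\theta)$. The second of these is orthogonal to $\mathcal S$ and $Z_\pm$. Hence
\[
Q=\min_w\{\zeta(x-w)^2+2(y-w)^2\}=\frac{2\zeta}{2+\zeta}(x-y)^2 .
\]
The minimum of $2y^2+rQ$ over $y$ is $2r\zeta x^2/\{2+(1+r)\zeta\}$. This gives the formula for $\Vmp^{im}$.

If $\zeta=0$, then $g+g^c=E(\nu_i+\nu_j+\nu_l\mid G)$ for some $\nu\in\mathbb R^S$. By (F2), the triples $(i,i,i)$ give $\nu_i=4\alpha_i/3$. A triple $(i,i,l)$ with $\alpha_i=0$ and $\alpha_l=1$ then gives $1=4/3$. So $\zeta>0$, and the strict inequality follows because $J$ is strictly increasing when $r>0$. For one SNP, $\omega=v$ and $\mathcal S$ is spanned by $Z_0$. Then $\zeta=6-16/(3-v)$, and substitution yields \eqref{nullratio}.

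\emph{Part (ii).} Take one SNP and no covariates, so that both models are parametric. Put $t'=g-t$ and write
\[
\beta^\T z=\beta_0+\gamma_1t+\gamma_2t'+\gamma_3p,\qquad 2\beta_{im}=\gamma_1-\gamma_2-\gamma_3 .
\]
The intercept is determined by $f$ and the other parameters. Apply the implicit function theorem to the prevalence equation divided by $f$, with unknown $\exp(\beta_0)/f$. It shows that the case and control probabilities extend smoothly to $f=0$. At $f=0$, controls have the population law, and cases have that law tilted by $\exp(\gamma_1t+\gamma_2t'+\gamma_3p)$. The Fisher information matrices therefore converge as $f\to0$, and we compute them at $f=0$.

Choose $\theta$ small, $\gamma_1=-2\logit\theta$ and $\gamma_2=\gamma_3=0$. Among cases, $t,t',p$ are independent with means $1-\theta,\theta,\theta$. In $\Mh$, we may use as parameters the logits of these three means and $\logit\theta$. Then $2\beta_{im}$ is a signed sum of the four. The complete-data information per case for the first three is $v\,\mathrm{Id}$. The only cells that are not distinguished are $(t,t',p)=(1,0,0)$ and $(0,1,1)$, and the second has probability $\theta^3$. So the missing information is at most $3\theta^3\,\mathrm{Id}$. The information per control for $\logit\theta$ is at least $2v$. Hence
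\[
\lim_{f\to0}\Vh^{im}\le\frac14\Big\{\frac3{a_1(v-3\theta^3)}+\frac1{2a_0v}\Big\}=O(\theta^{-1}).
\]

In $\Mu$, consider the path that adds $\eta$ to $\gamma_2$, multiplies $\pi(g=2)$ by $\exp(-\eta)$, and renormalizes $\pi$. Along it $\beta_{im}$ has derivative $-1/2$. Its complete-data score is the centered indicator of $\{t=0,t'=1\}$ for cases, and minus the centered indicator of $\{t=t'=1\}$ for controls. Each event has probability $\theta^2$ in the relevant group. So the information along this path is at most $\theta^2$, and \eqref{variational} gives
\[
\liminf_{f\to0}\Vu^{im}\ge1/(4\theta^2).
\]
Letting $\theta\to0$ and using $\Vmp\ge\Vu$ completes the proof. \hfill$\square$

\end{document}
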